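\documentclass[10pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Order-Optimal Coded Caching with Polynomial \\ Subpacketization is Impossible for Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching serves $K$ users, each storing a fraction $M/N$ of a library, with at most $N/M$ file transmissions. The original scheme cuts each file into a very large number of packets, and a basic question is whether polynomially many packets suffice for a rate of the same order. We prove that for small caches they do not. If $M/N\le K^{-\epsilon}$ and $KM/N\to\infty$, then every scheme with uncoded placement and polynomial subpacketization has rate $\omega(N/M)$. The bound is information theoretic, so it holds for every delivery code, linear or not. For XOR delivery, which includes all schemes built from Ruzsa-Szemer\'edi graphs and placement delivery arrays, we prove more. At $M/N=K^{-\epsilon}$, polynomial subpacketization loses a power of $K$ in rate, and an order-optimal rate needs $K^{\Omega(\log K)}$ packets. A new construction matches the XOR bound in two ranges of parameters. The case of constant $M/N$ remains open.
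\end{abstract}

\section{Introduction}

A cache at a receiver can be useful even when it holds the wrong file. Its content lets the receiver cancel interference, so one broadcast can serve several different requests. Maddah-Ali and Niesen~\cite{MN} showed how to fill the caches so that this happens for every pattern of requests.

In their \textit{coded caching problem}, a server holds $N$ files and broadcasts to $K\le N$ users. In the \textit{placement phase}, each file is cut into $F$ packets and each user stores $MF$ packets. In the \textit{delivery phase}, each user names a file, and the server sends a message as long as $R$ files from which everyone decodes. We call $R$ the rate and $F$ the subpacketization. We write
\[
t=\frac{KM}{N}
\]
for the number of copies of the library that fit in all the caches together. For integer $t$, the scheme of~\cite{MN} has rate $(K-t)/(t+1)$, which is optimal when caches hold uncoded packets~\cite{WTP,YMA}. For $1\le t\le K/2$ this rate is of order $N/M$, so we call a rate $O(N/M)$ \textit{order-optimal}.

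The scheme of~\cite{MN} needs $F=\binom{K}{t}$. Shanmugam et al.~\cite{finite} identified this as a serious obstacle, and many constructions with smaller $F$ followed~\cite{PDA,SZG,TR,proj}. Shanmugam, Tulino and Dimakis~\cite{STD} took up the question of what polynomial subpacketization can achieve. Using the Ruzsa-Szemer\'edi graphs of Alon, Moitra and Sudakov~\cite{AMS}, they obtained $F=K$ and $R=K^{\delta}$ with caches as small as $M/N=K^{-\epsilon}$. Their $\delta$ is much larger than $\epsilon$, whereas an order-optimal scheme would have $R=O(K^{\epsilon})$. The search for better schemes with linear or polynomial subpacketization continues~\cite{SCS,Hamming}.

Much less is known about what is impossible. A symmetric scheme that meets the rate $(K-t)/(t+1)$ \textit{exactly} needs $\binom Kt$ packets. This was shown for placement delivery arrays (PDAs) by Yan et al.~\cite{PDA}, and beyond PDAs by Do Duc, Shao and Xing~\cite{DSX}. The latter authors also asked whether polynomial subpacketization allows a nearly optimal rate, and showed that it does in a regime where $M/N\to1$. Shangguan, Zhang and Ge~\cite{SZG} ruled out PDAs with $F=O(K)$ when both $R$ and $M/N$ are constant. The bounds of~\cite{finite} assume random placement and XOR delivery. Further bounds for fixed $F$ come from ordering the users~\cite{proj,CHWW}, in the manner of the acyclic subgraph bound of index coding~\cite{BBJK}. To our knowledge, no earlier result excludes an order-optimal rate with polynomial subpacketization at any cache size, even for PDAs.

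\medskip
\noindent\textbf{Our Contribution:} We show that in the range $1/K\le M/N\le K^{-\epsilon}$, an order-optimal rate is achievable with uncoded placement and polynomial subpacketization \textit{if and only if} $t$ is bounded (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For bounded $t$, sending every requested file in full is already order-optimal. So in this range, polynomial subpacketization fails to be order-optimal whenever coding is needed at all. The placement may differ from file to file. The delivery may be nonlinear and may split the packets further without limit.

The factor lost in Theorem~\ref{thm:main} tends to infinity very slowly. For XOR delivery we obtain strong explicit bounds (Theorem~\ref{thm:xor}). Take $M/N=K^{-\epsilon}$ with $0<\epsilon<1$. Then an order-optimal rate needs $F\ge K^{\Omega(\log K)}$, and $F\le K^a$ forces $R\ge K^{\epsilon+\delta}$ for some $\delta=\delta(a,\epsilon)>0$. Conversely, every $\delta>0$ can be reached with some polynomial $F$. The same construction gives the exact order of the subpacketization needed for a constant coding gain $K/R$ when $t$ is small (Theorem~\ref{thm:tight}).

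Both lower bounds rest on one observation. When there are few packets, a few of the users who store a packet predict its other holders, while the user who requests it is unpredictable. An XOR treats these users alike, and an entropy count finishes the proof. General codes have no such symmetry. Our main technical tool, Lemma~\ref{lem:key}, replaces it by an induction over random samples of users of rapidly growing density. Like the linear programming bounds of Blasiak, Kleinberg and Lubetzky~\cite{BKL}, it uses only decodability and the submodularity of entropy.

Our results do not settle the case of constant $M/N$, and they do not cover coded placement.

\section{Subpacketization and Coded Caching}

We first fix the model and introduce a random demand that both lower bounds use. We write $[K]=\{1,\dots,K\}$ and assume $N\ge K$ throughout.

\begin{definition}
An $(R,K,M,N,F)$ coded caching scheme has $N$ files of $F$ packets each, a packet being a symbol of a finite alphabet $\mathcal X$ with $|\mathcal X|\ge2$. It consists of:
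\begin{enumerate}
\item For each packet $p$, the set $T_p\subseteq[K]$ of users who store $p$. Each user stores at most $MF$ packets.
\item For each demand in $[N]^K$, a function $Y$ of the library taking at most $|\mathcal X|^{RF}$ values, such that every user can recover the requested file from $Y$, the demand and the stored packets.
\end{enumerate}
The scheme is \emph{symmetric} if $T_p$ depends only on the position of $p$ in its file. The \emph{pattern count} $P$ is the largest number of distinct sets $T_p$ that occur within any $K$ files.
\end{definition}

\textbf{Remark:} We always have $P\le KF$, and $P\le F$ for symmetric schemes. Our lower bounds are on $P$, which does not change when packets are split further.

\medskip
Choose the $K$ files that take up the least total cache space, and let $\Omega$ be the set of their $KF$ packets. Let $\pi$ be the distribution of $T_p$ for a uniformly random $p\in\Omega$. Then $\pi$ is supported on at most $P$ sets, and
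\begin{equation}\label{eq:mean}
\sum_T \pi(T)\,|T|\le \frac{KMF}{NF}=t .
\end{equation}
The \textit{random demand} assigns these $K$ files to the $K$ users by a uniformly random bijection. The \textit{owner} $k(p)$ of $p\in\Omega$ is the user who requests its file, so $k(p)$ is uniform on $[K]$. The packet is \textit{needed} if $k(p)\notin T_p$.

\begin{theorem}\label{thm:main}
For all $a,C\ge1$ there is $t_0=t_0(a,C)$ with the following property. Every coded caching scheme with
\[
\frac{KM}{N}\ge t_0,\qquad \frac NM\ge t_0,\qquad P\le \Big(\frac NM\Big)^{a}
\]
has rate $R> C\,\frac NM$.
\end{theorem}

We prove this in the next three subsections.

\subsection{The Submodular Function of a Delivery Code}

For a set function $f$, write $f(A\mid S)=f(A\cup S)-f(S)$. If $f$ is monotone and submodular, then $f(A\mid S)$ is nonnegative, nondecreasing in $A$ and nonincreasing in $S$. We use these facts and the chain rule $f(A\cup B\mid S)=f(A\mid S)+f(B\mid S\cup A)$ freely.

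\begin{definition}
A \emph{labelled system} of width $m$ is a finite set $V$ with a monotone submodular function $f$ on its subsets, $f(\emptyset)=0$. Each $p\in V$ has a \emph{label} $L_p\subseteq[K]$ of size at most $m$ and an owner $k(p)\in L_p$. With $W_k=\{p\in V: k\notin L_p\}$, we require
\begin{equation}\label{eq:decode}
f(O\mid W_k)=|O|\qquad\text{for every set $O$ of elements owned by $k$.}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:system}
Fix an outcome of the random demand, and let $V\subseteq\Omega$ be a set of needed packets with $|T_p|\le m-1$. With the labels $L_p=T_p\cup\{k(p)\}$, the set $V$ carries a labelled system of width $m$ with $f(V)\le RF$.
\end{lemma}
\begin{proof}
Let the packets $X_p$ of the library be independent and uniform, and take entropies to the base $|\mathcal X|$. Put $f(S)=H(Y\mid X_{S^c})$, where $S^c$ is the complement of $S$ in the whole library. Then $f(\emptyset)=0$, $f$ is monotone, and $f(V)\le H(Y)\le RF$. It is submodular because $f(S)=H(Y,X_{S^c})-|S^c|$. If $k$ owns all of $O$, then
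\[
f(O\mid W_k)=I\big(Y;X_O\mid X_{(W_k\cup O)^c}\big).
\]
User $k$ stores no packet of $W_k\cup O$, so the conditioning includes the cache of $k$. The conditioning is independent of $X_O$, and together with $Y$ it determines $X_O$. This gives~\eqref{eq:decode}.
\end{proof}

We now sample users. Give the users independent arrival times, uniform on $[0,m]$, and let $I(u)$ be the set of users who arrive by time $u$. A label contains at most $u$ users of $I(u)$ on average.

A sample $I$ cuts $V$ into the cells $V_I(J)=\{p: L_p\cap I=J\}$ for $J\subseteq I$. Define the cost of a cell by
\[
\rho_I(J)=f\Big(V_I(J)\,\Big|\,\bigcup_{J'\subsetneq J}V_I(J')\Big).
\]
The number of cells may be huge. The next lemma, a variant of Shearer's inequality~\cite{CGFS}, bounds their total cost independently of $K$ and $m$.

\begin{lemma}\label{lem:cells}
If $u\le m/2$, then $\E\sum_{J\subseteq I(u)}\rho_{I(u)}(J)\le 4^u f(V)$.
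\end{lemma}
\begin{proof}
Let $\theta=u/m$ and $\kappa=\theta/(1-\theta)$. For a set $I'$ of users, let $A(I')=\{p:L_p\cap I'=\emptyset\}$ and $A_J(I')=\{p\in A(I'):L_p\supseteq J\}$. If $I$ is the disjoint union of $I'$ and $J$, then
\[
\rho_I(J)=f\big(A_J(I')\mid A(I')\setminus A_J(I')\big),\qquad \Pr\big(I(u)=I\big)=\kappa^{|J|}\Pr\big(I(u)=I'\big).
\]
It therefore suffices to fix $I'$, drop it from the notation, and show
\[
\sum_{J\subseteq[K]}\kappa^{|J|}f(A_J\mid A\setminus A_J)\le4^uf(V).
\]
Order $A$ arbitrarily and let $c_p=f(\{p\}\mid\text{the elements of $A$ before $p$})$, so that $\sum_{p\in A}c_p=f(A)$. By the chain rule and submodularity, $f(A_J\mid A\setminus A_J)\le\sum_{p\in A_J}c_p$. Hence the sum is at most
\[
\sum_{p\in A}c_p(1+\kappa)^{|L_p|}\le(1-\theta)^{-m}f(V)\le 4^{u}f(V),
\]
because $1-\theta\ge4^{-\theta}$ for $0\le\theta\le1/2$.
\end{proof}

\subsection{Unpredictable Owners Cannot Share the Broadcast}

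\begin{definition}
A \emph{potential} is a nondecreasing function $h$ from the subsets of $[K]$ to $[0,\infty]$. A user $k$ is \emph{fresh} for a set $J$ if
\[
h(J'\cup\{k\})\ge h(J')+1\qquad\text{for every }J'\subseteq J.
\]
An element $p$ of a labelled system is \emph{$b$-good} for a sample $I$ if $k(p)\notin I$, the user $k(p)$ is fresh for $L_p\cap I$, and $h(L_p\cap I)<b$.
\end{definition}

\textbf{Remark:} In the application, $h(J)$ measures how unlikely it is that all users in $J$ store a given packet. A user who is fresh for $J$ is fresh for all subsets of $J$. An element that is $b$-good for $I$ is $b$-good for all subsets of $I$.

\medskip
An order-optimal code would have $f(V)=O(|V|/m)$. The next lemma rules this out when most elements are good.

\begin{lemma}\label{lem:key}
For every integer $b\ge1$ and every $\xi>0$ there is $U=U(b,\xi)$ such that, for every labelled system of width $m\ge 2U$ and every potential,
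\[
\E\,\#\{p\in V: p\text{ is $b$-good for }I(U)\}\le \xi\big(|V|+m f(V)\big).
\]
\end{lemma}
\begin{proof}
Let $\eta=\xi/b$. We will choose deterministic times $0=u_0\le u_1\le\dots\le u_b$. Write $I_l=I(u_l)$ and $n_l=\lfloor u_l/\eta\rfloor+1$. Call a set $J$ of users \textit{$l$-light} if $|J\cap I_i|<n_i$ for all $i<l$. Subsets of $l$-light sets are $l$-light. For $k\notin I_l$, let
\[
G_k^l=\big\{p\in V:\ J=L_p\cap I_l\text{ is $l$-light, $k$ is fresh for $J$, and }h(J)<l\big\},
\]
and put
\[
\Lambda_l=\E\sum_{k\notin I_l}f(G_k^l\mid W_k).
\]
Since $h\ge0$, the sets $G_k^0$ are empty and $\Lambda_0=0$. Given $u_0,\dots,u_l$, we will find $u_{l+1}$ with
\begin{equation}\label{eq:level}
\Lambda_{l+1}\le\Lambda_l+\eta\, m f(V).
\end{equation}
We reach it in $n_l$ steps $u_l=v_0\le v_1\le\dots\le v_{n_l}=u_{l+1}$, which will satisfy
\begin{equation}\label{eq:growth}
v_{j+1}\le v_j+n_l4^{v_j}/\eta .
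\end{equation}
Let $U$ be the value of $u_b$ obtained when equality always holds in~\eqref{eq:growth}. It depends only on $b$ and $\xi$. The recursion is monotone, so every time considered below is at most $U\le m/2$.

Fix $l$. For $J\subseteq I_l\subseteq I$, define
\[
Q_J(I)=\{p\in V:\ L_p\cap I_l=J,\ \ h(L_p\cap I)<l+1\}.
\]
This set shrinks as $I$ grows. For $k\notin I(v_j)$, define
\[
Z_k^j=G_k^l\cup\bigcup\big\{Q_J(I(v_j)):\ J\subseteq I_l\text{ is $l$-light, $k$ is fresh for $J$, and }|J|<j\big\}.
\]
Then $Z_k^0=G_k^l$. Also $G_k^{l+1}\subseteq Z_k^{n_l}$. Indeed, if $p\in G_k^{l+1}$ and $J=L_p\cap I_l$, then $J$ is $l$-light, $|J|<n_l$, $k$ is fresh for $J$, and $p\in Q_J(I_{l+1})$. So~\eqref{eq:level} follows if, given $v_j$, we can choose $v_{j+1}$ so that
\begin{equation}\label{eq:step}
\E\sum_{k\notin I(v_{j+1})}f(Z_k^{j+1}\mid W_k)\le \E\sum_{k\notin I(v_{j})}f(Z_k^{j}\mid W_k)+\frac{\eta\, m f(V)}{n_l}.
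\end{equation}
To do so, define for $I\supseteq I(v_j)$
\[
\phi(I)=\sum_{J\subseteq I_l,\ |J|=j}f\big(Q_J(I)\mid S_J\big),\qquad\text{where}\quad S_J=\bigcup_{J'\subsetneq J}Q_{J'}(I(v_j)).
\]
The function $\phi$ is determined by the arrivals up to time $v_j$. Each of its terms is nonnegative and nonincreasing in $I$. We proceed in three parts.

\begin{enumerate}
\item \textit{The initial value of $\phi$ is bounded.} Let $I=I(v_j)$. The set $Q_J(I)$ is the union of the cells $V_I(D)$ with $D\subseteq I$, $D\cap I_l=J$ and $h(D)<l+1$. Add these cells to $S_J$ in order of increasing $|D|$. Any $D'\subsetneq D$ has $h(D')<l+1$ and $D'\cap I_l\subseteq J$. So its cell lies in $S_J$ or was added earlier, and adding $V_I(D)$ raises $f$ by at most $\rho_I(D)$. Different sets $J$ use different cells. By Lemma~\ref{lem:cells},
\[
\E\,\phi(I(v_j))\le 4^{v_j}f(V).
\]

\item \textit{At some later time $\phi$ is nearly flat.} For $v\ge v_j$ let $\psi(v)=\E\,\phi(I(v))\ge0$. A user who has not arrived by time $v$ arrives at rate $1/(m-v)$, so
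\[
-\psi'(v)=\frac1{m-v}\,\E\sum_{k\notin I(v)}\Big(\phi(I(v))-\phi(I(v)\cup\{k\})\Big).
\]
By part 1 and the mean value theorem, some $v_{j+1}\ge v_j$ obeying~\eqref{eq:growth} has $-\psi'(v_{j+1})\le\eta f(V)/n_l$. With $I=I(v_{j+1})$, this gives
\begin{equation}\label{eq:flat}
\E\sum_{k\notin I}\big(\phi(I)-\phi(I\cup\{k\})\big)\le\frac{\eta\,m f(V)}{n_l}.
\end{equation}

\item \textit{Flatness limits what user $k$ can learn.} Keep $I=I(v_{j+1})$ and fix $k\notin I$. Let $\mathcal J$ be the family of $l$-light sets $J\subseteq I_l$ of size $j$ such that $k$ is fresh for $J$ and $h(J)\ge l$. If $J$ meets the other conditions but has $h(J)<l$, then $Q_J(I)\subseteq G_k^l$. Therefore
\[
Z_k^{j+1}\subseteq Z_k^j\cup\bigcup_{J\in\mathcal J}Q_J(I).
\]
Let $J\in\mathcal J$. Lightness and freshness pass to subsets, so $S_J\subseteq Z_k^j$. Moreover $Q_J(I\cup\{k\})\subseteq W_k$, because any $p$ with $L_p\supseteq J\cup\{k\}$ has
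\[
h\big(L_p\cap(I\cup\{k\})\big)\ge h(J\cup\{k\})\ge h(J)+1\ge l+1 .
\]
Hence
\begin{align*}
f(Z_k^{j+1}\mid W_k)&\le f(Z_k^j\mid W_k)+\sum_{J\in\mathcal J}f\big(Q_J(I)\mid S_J\cup Q_J(I\cup\{k\})\big)\\
&\le f(Z_k^j\mid W_k)+\phi(I)-\phi(I\cup\{k\}).
\end{align*}
Summing over $k\notin I$ and using~\eqref{eq:flat} proves~\eqref{eq:step}.
\end{enumerate}

This establishes~\eqref{eq:level}, and so $\Lambda_b\le\xi\, m f(V)$. By~\eqref{eq:decode}, $f(G_k^b\mid W_k)$ is at least the number of elements of $G_k^b$ owned by $k$. Suppose $p$ is $b$-good for $I(U)$, and hence for $I_b$. Then $k(p)\notin I_b$, and $p\in G^b_{k(p)}$ unless $|L_p\cap I_l|\ge n_l$ for some $l<b$. By Markov's inequality, this exception has probability at most $\sum_{l<b}u_l/n_l\le\xi$. The expected number of $b$-good elements is thus at most $\Lambda_b+\xi|V|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

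\begin{proof}
Write $\nu=N/M=K/t$. Set $b=\lceil2a\rceil+1$ and $\xi=1/(20C)$, and let $U=U(b,\xi)$ be given by Lemma~\ref{lem:key}. We take $t_0$ large in terms of $U$. In particular $\nu>100$, and the integer $m=\lfloor10t\rfloor+1$ satisfies $2U\le m\le 11t$.

Call a set $T$ \textit{common} if $|T|\le10t$ and $\pi(T)\ge1/(10P)$. By~\eqref{eq:mean} and Markov's inequality, and since $\pi$ is supported on at most $P$ sets, the common sets have total probability at least $0.8$. Define
\[
w(J)=\sum_{T\text{ common},\ T\supseteq J}\pi(T),\qquad h(J)=\frac{\log(1/w(J))}{\log\sqrt\nu}.
\]
Then $h$ is a potential. Every subset $J$ of a common set has two properties.
\begin{enumerate}
\item We have $h(J)<b$, because $w(J)\ge1/(10\nu^a)>\nu^{-a-1/2}$.
\item At most $11K/\sqrt\nu$ users $k$ have $h(J\cup\{k\})<h(J)+1$. Indeed, each such user has $w(J\cup\{k\})>w(J)/\sqrt\nu$, while $\sum_kw(J\cup\{k\})\le m\,w(J)$. So there are at most $m\sqrt\nu\le11K/\sqrt\nu$ of them.
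\end{enumerate}

Draw the random demand, and let $V$ be the set of needed packets $p\in\Omega$ for which $T_p$ is common. Lemma~\ref{lem:system} makes $V$ a labelled system of width $m$. Draw $I=I(U)$ independently of the demand.

Fix $p\in\Omega$ with $T_p$ common. By the first property, $p$ lies in $V$ and is $b$-good for $I$ unless one of three events occurs: $k(p)\in T_p$, or $k(p)\in I$, or $k(p)$ is not fresh for $T_p\cap I$. The expected number of subsets of $T_p\cap I$ is at most $(1+U/m)^m\le e^U$. The owner $k(p)$ is uniform and independent of $I$. By the second property, the three events have total probability at most
\[
\frac{10}{\nu}+\frac Um+\frac{11e^U}{\sqrt\nu},
\]
which is at most $0.1$ when $t_0$ is large. So the expected number of $b$-good packets is at least $0.7KF$. Averaging Lemma~\ref{lem:key} over the demand gives
\[
0.7\,KF\le\xi\,(KF+11t\,RF).
\]
Since $\xi\le0.1$, it follows that $R\ge0.6\,\nu/(11\xi)>C\nu$.
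\end{proof}

In terms of the number of users, the theorem gives the following dichotomy.

\begin{corollary}\label{cor:main}
Fix $\epsilon>0$, and consider a sequence of systems with $K\to\infty$ and $1/K\le M/N\le K^{-\epsilon}$. Schemes with $F\le K^{O(1)}$ and $R=O(N/M)$ exist if and only if $KM/N$ is bounded.
\end{corollary}
\begin{proof}
If $t$ is bounded, send the requested files, with $F=1$ and $R=K=tN/M$. Otherwise pass to a subsequence with $t\to\infty$. If $F\le K^a$, then $P\le K^{a+1}\le(N/M)^{(a+1)/\epsilon}$, and Theorem~\ref{thm:main} gives $RM/N\to\infty$.
\end{proof}

\section{Sharp Bounds for XOR Delivery}

We now turn to the class of schemes that contains most known constructions. Logarithms in this section are to the base $2$.

\begin{definition}
For a demand of distinct files, a \emph{clique} is a set of needed packets such that $k(p')\in T_p$ for all distinct $p,p'$ in it. One XOR delivers all packets of a clique. An \emph{XOR scheme} is a scheme in which, for every such demand, the needed packets are partitioned into at most $RF$ cliques.
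\end{definition}

\textbf{Remark:} For a symmetric scheme, form the bipartite graph that joins each user to the packet positions it does not store. The cliques are exactly the induced matchings of this graph. So PDAs~\cite{PDA,SZG} and the Ruzsa-Szemer\'edi schemes of~\cite{STD} are symmetric XOR schemes.

\begin{theorem}\label{thm:xor}
Consider an XOR scheme and integers $1\le s\le n$ such that $\alpha=1-(t+nR)/K>0$. Then
\[
P\ \ge\ (n+1-s)\left(\frac{\alpha^2K}{t}\right)^{s}\left(\frac{\alpha n}{e\,t}\right)^{s(s-1)/2}.
\]
\end{theorem}
\begin{proof}
For each outcome of the random demand, cut every clique into blocks of $n+1$ packets, discarding at most $n$ packets per clique. By~\eqref{eq:mean}, the expected number of needed packets is at least $(K-t)F$. So the expected number of packets in blocks is at least $\alpha KF$.

Choose a pair (demand, block) uniformly among all such pairs, and list the block in a random order $p_0,\dots,p_n$. Write $k_i=k(p_i)$, $J_i=(k_1,\dots,k_i)$ and $T=T_{p_0}$. A given packet has a given owner in a fraction $1/K$ of the demands, so $\Pr(p_0=p,\,k_0=k)\le1/(\alpha K^2F)$. Summing over packets,
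\[
\Pr(T=A,\ k_0=k)\le\frac{\pi(A)}{\alpha K}\qquad\text{for all $A$ and $k$.}
\]
This gives $\E|T|\le t/\alpha$. It also gives
\[
H(T,k_0)\ge\log(\alpha K)+\E\log\frac1{\pi(T)}\ge\log(\alpha K)+H(T),
\]
so that $H(k_0\mid T)\ge\log(\alpha K)$.

The users $k_1,\dots,k_n$ lie in $T$, so Jensen's inequality gives
\begin{equation}\label{eq:upper}
H(J_i\mid T)\le i\log(t/\alpha).
\end{equation}
Given the demand, the block and $p_0$, these users are distinct and come in a uniformly random order. Hence
\[
H(J_i\mid T,k_0)\ge\log\big(n(n-1)\cdots(n-i+1)\big)\ge i\log(n/e).
\]
With $\Gamma=et/(\alpha n)$, the last two bounds give $I(k_0;J_i\mid T)\le i\log\Gamma$. The sequence $k_0,\dots,k_n$ is exchangeable, so for $0\le i<n$,
\[
H(k_{i+1}\mid J_i)=H(k_0\mid J_i)\ge H(k_0\mid J_i,T)\ge\log(\alpha K)-i\log\Gamma .
\]
Summing over $i<s$ and using~\eqref{eq:upper},
\[
I(T;J_s)=H(J_s)-H(J_s\mid T)\ge s\log\frac{\alpha^2K}{t}-\binom s2\log\Gamma .
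\]
Finally, the packets of a clique have distinct sets $T_p$. Given the demand, the block and $p_1,\dots,p_s$, the set $T$ is therefore uniform on $n+1-s$ values, so $H(T\mid J_s)\ge\log(n+1-s)$. The theorem follows from $\log P\ge H(T)=I(T;J_s)+H(T\mid J_s)$.
\end{proof}

\textbf{Remark:} Alon, Moitra and Sudakov~\cite[Section 3.2]{AMS} applied entropy to a few random edges of an induced matching to bound the number of edges missing from a Ruzsa-Szemer\'edi graph. The case $s=2$ is essentially their bound for bipartite graphs. The superpolynomial bounds below come from letting $s$ grow.

\begin{corollary}\label{cor:xor}
Let $t\le K/8$ and $1\le C\le t/4$, and put $\lambda=\log\frac{N}{4M}$. Every XOR scheme with $R\le C\frac NM$ satisfies
\[
\log P\ \ge\ \frac\lambda2\,\min\left\{\frac{t}{8C},\ \frac{\lambda}{\log(44C)}\right\}.
\]
In particular, for $M/N=K^{-\epsilon}$ with $0<\epsilon<1$ fixed:
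\begin{enumerate}
\item If $R=O(N/M)$, then $F\ge K^{\Omega(\log K)}$.
\item If $F\le K^a$, then $R\ge K^{\epsilon+\delta-o(1)}$, where $\delta=\min\{1-\epsilon,\ \epsilon^2/(2a+2)\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $n=\lfloor t/(4C)\rfloor\ge t/(8C)$. Then $\alpha\ge1/2$ and $et/(\alpha n)\le44C$. Take $s=\min\{n,\lceil\lambda/\log(44C)\rceil\}$, so that $(s-1)\log(44C)\le\lambda$. Theorem~\ref{thm:xor} gives $\log P\ge s\lambda/2$. For the two special cases use $P\le KF$, first with constant $C$, and then with $C=K^{\delta'}$ for any fixed $0<\delta'<\delta$.
\end{proof}

\subsection{A Matching Construction}

The construction identifies users with short pieces of a long word. It is related to the $q$-ary schemes of~\cite{PDA,SZG} and to the code-based graphs of~\cite{AMS}. Let $\mathcal D$ be a finite set of positions, each with its own finite alphabet. For $B\subseteq\mathcal D$, let $\mathcal A_B$ be the set of words on the positions in $B$.

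\begin{lemma}\label{lem:construct}
Let $B_1,\dots,B_g\subseteq\mathcal D$ satisfy $|\mathcal A_{B_i}|=K'\ge K$ for all $i$, and $|\mathcal A_{B_i\cap B_j}|\le q$ for $i\ne j$. If $(g-1)q\le t$, then there is a symmetric XOR scheme with
\[
R=K'/g,\qquad F=g\,|\mathcal A_{\mathcal D}|/K'.
\]
\end{lemma}
\begin{proof}
We design for $K'$ users and ignore the extra ones. For each $i$, fix a bijection between $\mathcal A_{B_i}$ and $[K']$. For $y\in\mathcal A_{\mathcal D}$, let $k_i(y)$ be the user that corresponds to the restriction of $y$ to $B_i$.
\begin{enumerate}
\item \textit{Placement.} Index the packets of each file by the pairs $(i,x)$ with $i\in[g]$ and $x\in\mathcal A_{\mathcal D\setminus B_i}$. Store packet $(i,x)$ at all users $k_j(y)$ such that $j\ne i$ and $y$ extends $x$. For a given user and given $i$ and $j$, this fixes $x$ on $B_j\setminus B_i$, which leaves a fraction at most $q/K'$ of the words $x$. So a user stores a fraction at most $(g-1)q/K'\le t/K=M/N$ of each file.
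\item \textit{Delivery.} For each $y\in\mathcal A_{\mathcal D}$, send the XOR over $i\in[g]$ of packet $(i,y|_{\mathcal D\setminus B_i})$ of the file requested by $k_i(y)$. Omit the terms that their requester already stores.
\end{enumerate}
User $k_i(y)$ stores every other term of this XOR. For each user $k$ and each index $(i,x)$, exactly one $y$ extends $x$ and has $k_i(y)=k$. So all demands are met with $|\mathcal A_{\mathcal D}|=FK'/g$ packet transmissions.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $F^*(R)$ be the least subpacketization of a symmetric XOR scheme of rate at most $R$, and let $K\to\infty$.
\begin{enumerate}
\item Fix an integer $g\ge2$ and a real $\gamma$ with $g-1<\gamma<g$. If $t\ge g-1$ and $t^{g-1}=o(K)$, then
\[
F^*(K/\gamma)=\Theta\left(\frac{K^{g-1}}{t^{g(g-1)/2}}\right).
\]
\item Fix $\epsilon,\beta>0$. If $M/N\le K^{-\epsilon}$ and $\max\{8,t^\beta\}\le C\le t/\log K$, then
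\[
\log F^*\Big(C\,\frac NM\Big)=\Theta\left(\frac{\log^2K}{\log C}\right).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first lower bound is Theorem~\ref{thm:xor} with $n=s=g-1$, where $\alpha\ge1-(g-1)/\gamma-o(1)$. The second follows from Corollary~\ref{cor:xor}, because $\lambda=\Theta(\log K)$ and $t/C\ge\log K$.

For the first upper bound we use the complete graph layout of repair-by-transfer codes~\cite{SRKR}. Let $q=\lfloor t/(g-1)\rfloor$. Take one position with $q$ symbols for each pair in $[g]$, and one position with $\lceil K/q^{g-1}\rceil$ symbols for each singleton. Let $B_i$ consist of the pairs and the singleton that contain $i$. Then $K\le K'\le K+q^{g-1}=(1+o(1))K$ and $|\mathcal A_{\mathcal D}|=(K')^g/q^{g(g-1)/2}$. Lemma~\ref{lem:construct} gives $R\le K/\gamma$ for large $K$, with $F=g(K')^{g-1}/q^{g(g-1)/2}$.

For the second upper bound we use a design as in Nisan and Wigderson~\cite{NW}. Put
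\[
r=\lceil\log K\rceil,\quad \ell=\lfloor\log(C/2)\rfloor,\quad q=2^\ell,\quad g=\lfloor t/q\rfloor+1,\quad z=\left\lceil \frac{er}{\ell}\,g^{1/\ell}\right\rceil .
\]
The fraction of words in $[z]^r$ that agree with a given word in at least $\ell$ places is at most $\binom r\ell z^{-\ell}\le1/g$. So we can greedily pick $g$ words that pairwise agree in at most $\ell$ places. Let $\mathcal D=[r]\times[z]$ with binary alphabets, and let $B_i$ be the graph of the $i$-th word. Then $K'=2^r\le2K$, and Lemma~\ref{lem:construct} gives
\[
R\le \frac{2Kq}{t}\le C\,\frac NM,\qquad \log F\le\log g+rz.
\]
Since $g\le t\le C^{1/\beta}$ and $\ell\ge\frac13\log C$, we have $g^{1/\ell}\le2^{3/\beta}$. Thus $\log F=O(\log^2K/\log C)$.
\end{proof}

\textbf{Remark:} Take $M/N=K^{-\epsilon}$ with $0<\epsilon<1$. By the second part, for every $\delta>0$ the rate $K^{\epsilon+\delta}$ is achievable with polynomial subpacketization. By Corollary~\ref{cor:xor}, the degree of the polynomial for XOR schemes must grow at least like $1/\delta$ as $\delta\to0$. By Theorem~\ref{thm:main}, no polynomial and no delivery code reaches $O(K^\epsilon)$.

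\section{Conclusion}

We proved that when $M/N\le K^{-\epsilon}$ and $KM/N\to\infty$, no scheme with uncoded placement and polynomial subpacketization comes within a constant factor of the Maddah-Ali--Niesen rate. For XOR delivery at $M/N=K^{-\epsilon}$ the loss is a power of $K$, and for symmetric XOR schemes we gave matching bounds in two ranges.

Our arguments need $N/M$ to be large. They do not decide whether a constant rate is possible with constant $M/N$ and polynomial $F$. For XOR schemes that question is tied to the open problem of how many induced matchings of linear size a Ruzsa-Szemer\'edi graph can have~\cite{FHS}. It would also be valuable to know whether general delivery codes must lose a power of $K$, and whether coded placement escapes Theorem~\ref{thm:main}.

\end{document}
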